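# Holes and lattice matchings of Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far the particles of a Coulomb gas must be moved to form a lattice. In every dimension $d\ge2$ and at every positive temperature, the answer is governed by the holes of the gas. The min-max matching distance in the bulk of the $N$-particle gas is asymptotic to the radius of the largest empty ball, which is an explicit constant times $(\log N)^{1/(d+2)}$. Every infinite-volume limit, including the Ginibre process, is a perturbed lattice whose displacements have the same exponential rate as the hole probability. The proofs combine a Laplace transform bound with a Peierls argument. The same bound yields a non-trivial phase transition for continuum percolation on the gas.

*Keywords:* Coulomb gas, Ginibre ensemble, min-max matching, perturbed lattice, shot-noise field, Peierls argument, percolation.

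## 1. Introduction

Since the work of Leighton and Shor [17] and of Sodin and Tsirelson [23], the regularity of a random point pattern has often been measured by the distance its points must travel to form a lattice. For log-gases on the line, the largest such displacement is known with its exact constant [4, 7]. For Coulomb gases in dimension $d\ge2$, the available results concern averages of the displacements (see Section 1.5). To our knowledge, the largest displacement and the optimal tail were undetermined even for the Ginibre ensemble. We determine both, for all temperatures and dimensions.

Our method comes from the paper of Błaszczyszyn and Yogeshwaran [2] on percolation. They bound the Laplace transform of a shot-noise field by that of a reference process, deduce Chernoff bounds for many sites at once, and sum these over contours. We follow this scheme with two changes. The reference is Gaussian rather than Poisson, and the contours surround obstructions to a matching rather than finite clusters.

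### 1.1. Min-max matching

Fix $d\ge2$ and $\beta>0$. Let $g$ be the Coulomb kernel, normalized by $-\Delta g=\delta_0$, and let $V(x)=|x|^2/(2d)$. The *Coulomb gas* is the point process $\Phi=\Phi_N=\sum_{i\le N}\delta_{x_i}$ whose particles have joint density proportional to $e^{-\beta H}$, where
$$H=\sum_{i<j}g(x_i-x_j)+\sum_iV(x_i).$$
It fills the ball $\Sigma=B(0,L)$ of volume $N$ with unit density. For $d=2$ and $\beta=4\pi$ it is the rescaled Ginibre ensemble. We leave out a thin layer at the edge by setting
$$\ell=(\log N)^2,\qquad D=B(0,L-3\ell).$$

**Definition 1.1.** Points of $\mathbb Z^d$ are called *sites*. A *matching* is a set of disjoint pairs, each consisting of a site and a particle. The *length* of a pair is the distance between its ends. A matching is *complete* if it covers all sites and all particles in $D$. The *min-max distance* $W_N$ is the minimum, over complete matchings, of the length of the longest pair.

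### 1.2. Holes and matchings — heuristics

A site at the centre of an empty ball of radius $r$ has no partner closer than $r$. If the displaced particles gather on the boundary of the ball, they leave an electric field of size $|x|/d$ inside it. The energy of this field is $\kappa r^{d+2}$, where
$$\kappa=\frac{\theta_d}{2d(d+2)}$$
and $\theta_d$ is the volume of the unit ball. The hole should therefore have probability about $e^{-\beta\kappa r^{d+2}}$.

By Hall's theorem, any set of sites with too few particles nearby is also an obstruction. For independent points in the plane, large sets of this kind matter more than holes [17], so a comparison with the Poisson process cannot suffice. We show that in a Coulomb gas each connected piece of the boundary of an obstruction costs at least as much as one hole. Its cost also grows fast enough with its size to outweigh the number of possible shapes.

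### 1.3. Results

The following two statements are consequences of Theorems 3.6 and 3.7 and Proposition 4.1.

**Corollary 1.2.** *Let $r_N=(\log N/(\beta\kappa))^{1/(d+2)}$. Then $W_N/r_N\to1$ in probability. The same holds for the radius of the largest empty ball centred in $D$.*

For Ginibre eigenvalues scaled to fill the unit disc, this distance is $(4\log N)^{1/4}/\sqrt N$.

By an *infinite Coulomb gas* we mean any subsequential limit in law $\Phi_\infty$ of $\Phi_N-z_N$. Here $|z_N|\le L/2$, and $z_N$ is deterministic or independent of $\Phi_N$.

**Corollary 1.3.** *For every infinite Coulomb gas there is, on a possibly enlarged probability space, a bijection $\pi:\mathbb Z^d\to\Phi_\infty$ such that, uniformly in $v$,*
$$\mathsf P(|\pi(v)-v|\ge r)=\exp\big(-(\beta\kappa+o(1))\,r^{d+2}\big),\qquad r\to\infty .$$
*No bijection has a better rate at any site. If $\Phi_\infty$ is stationary, the field $(\pi(v)-v)_{v\in\mathbb Z^d}$ can be chosen stationary.*

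**Further results.** Theorem 3.8 shows that every infinite Coulomb gas has a positive and finite critical radius for percolation of the set covered by at least $k$ balls.

### 1.4. Paper organization

Section 2 collects notation and standard facts. Section 3 contains the Laplace transform bound, the contour estimate and their applications. Section 4 constructs the holes which show that the bounds are attained, and completes the proofs of the corollaries.

### 1.5. Related work

For independent points, the min-max distance has order $(\log N)^{3/4}$ in the plane [17] and $(\log N)^{1/d}$ for $d\ge3$ [22]. Counting lattice animals in Hall's condition is a known technique in this problem; see [6] for a recent use. The zeros of the Gaussian entire function were matched to a lattice in [23], and an allocation with a tail of optimal order was given in [20]. Elboim, Spinka and Yakir [9] compare matching tails with hole probabilities for independently perturbed lattices.

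For the Ginibre ensemble and other hyperuniform processes, bounds on $p$-th moments of the transport distance are given in [5, 13, 16]. The planar gas is a square-integrable perturbation of a lattice at every temperature; see [12, 15]. The order of $W_N$ could probably be extracted from the local laws of Armstrong and Serfaty [1], but not its constant. The rate $\beta\kappa$ is the electrostatic prediction for holes [14], and the largest gap of the Ginibre ensemble was found in [18]. Percolation on the Ginibre process was treated in [10].

Lemma 3.1 is essentially due to Thoma [24], and we use his isotropic averaging method [24, 25] in Lemma 3.2 and in Section 4. Lemma 3.2 is close to the local laws of [1]. Our direct proof uses exponential moments of the potential, as do Cohen and Hernández [8]. Reading an exponential tilt as a change of background is standard [21]. The main new steps are the sharp contour inequality of Lemma 3.4, whose non-sharp relatives include [3], and the localization argument of Theorem 3.7.

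## 2. Notions, notation and basic observations

### 2.1. Conventions

Balls are open, and $E^s=\{x:\operatorname{dist}(x,E)<s\}$. The *cell* of a site is the closed unit cube centred at it. We take $N$ large. Constants $C,c$ may depend on $d,\beta$ and on the parameters $\Lambda,\varepsilon$ below, but never on $N$ or on locations. We put
$$\mathrm{Fl}(f)=\int f\,d\Phi-\int f\,dx .$$

Fix a smooth radial probability density $\eta$ supported in $B(0,1)$. Write $\eta_s=s^{-d}\eta(\cdot/s)$ and $\bar f=f*\eta$. If $\Delta f\le\Lambda$ and $\omega$ is a radial probability density supported in a ball of radius $s$, the mean value inequality gives
$$f\ge f*\omega-C\Lambda s^2.\tag{2.1}$$

### 2.2. Perturbed gases

A smooth function $\varphi$ with compact support in $D^\ell$ is *$\Lambda$-admissible* if $\Lambda^{-1}\le1+\Delta\varphi\le\Lambda$. Let $\mathsf P_\varphi$ be the law of the gas with $V$ replaced by $V+\varphi$. Its potential is the shot-noise field
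$$U=g*\Phi+V+\varphi .$$

Let $\zeta=V+g*\mathbf 1_\Sigma-\text{const}$, with the constant chosen so that $\zeta=0$ on $\Sigma$. This function is subharmonic and satisfies $\zeta(x)\ge(|x|-L)_+^2/(2d)$. The measure $\mu=\mathbf 1_\Sigma+\Delta\varphi$ has mass $N$, and
$$h:=U-\zeta=g*(\Phi-\mu)+\text{const}.$$
Hence, for smooth compactly supported $f$,
$$\int f\,d(\Phi-\mu)=\int\nabla f\cdot\nabla h.\tag{2.2}$$

Let $\rho$ be the one-point function under $\mathsf P_\varphi$. Let $\mathsf E^x$ denote expectation given a particle at $x$, and let $U^x$ be the potential without that particle. Moving the particle from $x$ to $z$ in the Gibbs density gives
$$\rho(z)=\rho(x)\,\mathsf E^x\exp\big(\beta(U^x(x)-U^x(z))\big).\tag{2.3}$$

### 2.3. Combinatorial facts

Consider a locally finite bipartite graph with a finite marked set on each side. If each marked set satisfies Hall's condition, then a single matching covers both. This follows from Hall's theorem and the Mendelsohn–Dulmage theorem [19]. We also use that at most $C^m$ connected unions of $m$ cells contain a given cell.

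## 3. Matchings and percolation for Coulomb gases

The plan is as follows. We first show that the mean electric field is bounded under every admissible perturbation. Integrating along perturbations then gives a Gaussian Laplace transform, up to an error supported where the test function varies. Since that error is proportional to the size of a contour, a Peierls sum converges.

### 3.1. Bounds on the shot-noise field

The first lemma says that the factorial moment measures are bounded by those of a Poisson process.

**Lemma 3.1.** *If $\varphi$ is $\Lambda$-admissible, the $k$-point functions under $\mathsf P_\varphi$ are at most $C^k$.*

*Proof.* The function $g$ dominates its averages over balls of radius $2$, by at least some $c>0$ on $B(0,1)$. So $U^x(x)$ minus the average of $U^x$ over $B(x,2)$ is at least $c\,n_x-C$, where $n_x$ counts the other particles in $B(x,1)$.

Let $m\le N$ be the supremum of $\mathsf E_\varphi\Phi(B)$ over balls $B$ of radius $1/2$. Averaging (2.3) over $z\in B(x,2)$ and using Jensen's inequality, we get
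$$\rho(x)\exp(c\beta\,\mathsf E^xn_x)\le Cm.\tag{3.1}$$
Choose such a ball $B$ with $m_B=\mathsf E_\varphi\Phi(B)\ge m/2$. Then
$$\int_B\rho(x)\,\mathsf E^xn_x\,dx\ge\mathsf E_\varphi[\Phi(B)(\Phi(B)-1)]\ge m_B(m_B-1).$$
Integrating (3.1) over $B$ and using Jensen's inequality again gives $m_Be^{c\beta(m_B-1)}\le Cm_B$. Thus $m\le C$, and $\rho\le C$ by (3.1).

Conditioning on the positions of some particles adds a superharmonic function to the external potential. The argument then applies with the same constant, and the claim follows by induction on $k$. ∎

In particular, infinite Coulomb gases exist, are simple, and satisfy the same bounds.

**Lemma 3.2.** *If $\varphi$ is $\Lambda$-admissible and $y\in D^\ell$, then $\mathsf E_\varphi|\nabla h(y)|\le C$.*

*Proof. Step 1: the potential near a particle.* Let $\omega$ be the uniform density on $B(0,2)$. Choose $\alpha>0$ with $\alpha\|\eta\|_\infty\le\|\omega\|_\infty$, and put $\lambda=\alpha\beta$. For $|x'-x|\le1$, the function
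$$\nu=\omega(\cdot-x')-\alpha\eta(\cdot-x)+\alpha\eta(\cdot-y)$$
is a probability density. By (2.1),
$$\alpha\big(\bar U^{x'}(x)-\bar U^{x'}(y)\big)\le C+U^{x'}(x')-\int U^{x'}\nu .$$
Jensen's inequality, (2.3) and Lemma 3.1 therefore give
$$\rho(x')\,\mathsf E^{x'}\exp\big(\lambda(\bar U^{x'}(x)-\bar U^{x'}(y))\big)\le C\int\rho\,\nu\le C .$$
The particle at $x'$ itself contributes at most $C\log(2+|x-y|)$ to $\bar U(x)-\bar U(y)$.

Put $G(x)=\exp(\lambda(\bar h(x)-\bar h(y)))$. We have $\bar\zeta(y)=0$ and $\bar\zeta\ge\zeta$. Integrating over $x'$ against $\eta(x-x')$ yields, for every $x\in\mathbb R^d$,
$$\mathsf E_\varphi[\bar\Phi(x)G(x)]\le C(2+|x-y|)^Ce^{-\lambda\zeta(x)}.\tag{3.2}$$

*Step 2: from particles to locations.* Choose a smooth function $b$ with first and second derivatives bounded by a dimensional constant, such that:

- $b=0$ on $B(y,1)$;
- $b$ is constant outside $B(y,\ell)$;
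- $b(x)\ge\min(|x-y|,\ell)-3$.

Let $\chi=e^{-\gamma b}$. Since $\bar\mu\ge1/\Lambda$ on $B(y,\ell)$, a small constant $\gamma>0$ ensures $|\Delta\chi|\le\lambda\bar\mu\chi/2$ everywhere.

For each configuration, $\Delta G\ge\lambda G(\bar\mu-\bar\Phi)$. The charge $\Phi-\mu$ is neutral and compactly supported, so $\nabla G=O(|x|^{-d})$ at infinity. Therefore $\int\chi\Delta G=\int G\Delta\chi$, which gives
$$\int\chi G\bar\mu\le2\int\chi G\bar\Phi .$$
Taking expectations and using (3.2), we obtain
$$\mathsf E_\varphi\int_{B(y,1)}G\le C+Ce^{-\gamma\ell}N^C\le C.\tag{3.3}$$

*Step 3: the gradient.* Let $f=\bar h-\bar h(y)$. On $B(y,1)$ we have $|\Delta f|\le M:=C(1+\Phi(B(y,2)))$. Since $f(y)=0$, the integral of $f$ over this ball is at most $CM$ in absolute value. Hence
$$\int_{B(y,1)}|f|\le\frac2\lambda\int_{B(y,1)}G+CM .$$
The interior gradient estimate bounds $|\nabla f(y)|$ by a constant times the right-hand side. By (3.3) and Lemma 3.1, $\mathsf E_\varphi|\nabla\bar h(y)|\le C$.

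Finally, $\nabla h-\nabla\bar h=\nabla(g-\bar g)*(\Phi-\mu)$, and the kernel $\nabla(g-\bar g)$ is integrable. Lemma 3.1 bounds the mean absolute value of this difference. ∎

The next proposition takes the place of the Poisson comparison in [2, Section 3.1].

**Proposition 3.3.** *If $\varphi$ is $\Lambda$-admissible, then*
$$\Big|\log\mathsf E\,e^{-\beta\,\mathrm{Fl}(\varphi)}-\frac\beta2\|\nabla\varphi\|_2^2\Big|\le C\|\nabla\varphi\|_1 .$$

*Proof.* For $0\le s\le1$, the function $s\varphi$ is $\Lambda$-admissible. By (2.2),
$$\frac{d}{ds}\log\mathsf E\,e^{-\beta s\,\mathrm{Fl}(\varphi)}=-\beta\,\mathsf E_{s\varphi}\mathrm{Fl}(\varphi)=\beta s\|\nabla\varphi\|_2^2-\beta\,\mathsf E_{s\varphi}\int\nabla\varphi\cdot\nabla h .$$
Apply Lemma 3.2 and integrate over $s$. ∎

### 3.2. Auxiliary contours

Fix $\varepsilon\in(0,1/10)$. Throughout, $r\ge r_0$, where $r_0$ is large depending on $d,\beta,\varepsilon$. Put
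$$a=\frac{r^2}{2d},\qquad w=(1+\varepsilon)r+3\sqrt d .$$
Given $P,Q\subset\mathbb Z^d$, define
$$A=P\cup(\mathbb R^d\setminus Q^r),\qquad t=\min(\operatorname{dist}(\cdot,A),r),\qquad\psi=\frac{r^2-t^2}{2d},\qquad S=\{0<t<r\}.$$
Thus $\psi=a$ exactly on $A$, and $\psi=0$ exactly outside $A^r$.

A *contour* is a bounded connected component $\Gamma$ of $S^{5r}$ that contains a point where $t=r$. It is understood to carry the function $t|_\Gamma$. Its *weight* is
$$I_\Gamma=\int_{S\cap\Gamma}\psi .$$

The field $\mathbf 1_\Gamma\nabla t$ is compactly supported and is locally a gradient. So $t|_\Gamma$ extends to a $1$-Lipschitz function $t_\Gamma$ on $\mathbb R^d$ that is locally constant off the closure of $S\cap\Gamma$. Off $S\cap\Gamma$, it takes only the values $0$ and $r$. Since $d\ge2$, it is constant outside the convex hull of $S\cap\Gamma$. Define
$$\Psi_\Gamma=\frac{r^2-t_\Gamma^2}{2d},\qquad\varphi_\Gamma=\Psi_\Gamma-\Psi_\Gamma(\infty).$$
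A tilde will denote convolution with $\eta_{\varepsilon r}$. We call $\Gamma$ *bad* if $\Gamma\subset D^\ell$ and
$$\mathrm{Fl}(\tilde\varphi_\Gamma)\le-(1-\varepsilon)I_\Gamma .$$

**Lemma 3.4.** *Every contour has the following properties.*

1. *$\Delta\varphi_\Gamma\ge-1$ and $\|\nabla\varphi_\Gamma\|_2^2\le I_\Gamma$.*
2. *$I_\Gamma\ge2\kappa r^{d+2}$.*
3. *The number $m_\Gamma$ of cells meeting $\Gamma^{10r}$ is at most $CI_\Gamma/r^2$.*

*Proof.* (1) The function $2d\psi+|x|^2$ is the maximum of $|x|^2$ and $\sup_{y\in A}(r^2+2x\cdot y-|y|^2)$, so it is convex. Hence $\Delta\psi$ is a measure bounded below by $-1$.

This measure vanishes off the closure of $S$. The boundary of $S$ is a null set, because it lies in the union of $P$, countably many spheres, and a level set of the distance to $A$. Therefore $\Delta\varphi_\Gamma\ge-\mathbf 1_{S\cap\Gamma}$. As $\Psi_\Gamma\ge0$,
$$\|\nabla\varphi_\Gamma\|_2^2=-\int\Psi_\Gamma\,\Delta\varphi_\Gamma\le I_\Gamma .$$

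(2) We have $|\nabla t|=1$ almost everywhere on $S$. The coarea formula gives
$$I_\Gamma=\int_0^r\frac{r^2-s^2}{2d}\operatorname{Per}\{t_\Gamma>s\}\,ds .$$
The contour contains a point where $t=0$ and a point where $t=r$.

If $t_\Gamma(\infty)=r$, then $\{t_\Gamma\le s\}$ is bounded and contains a ball of radius $s$. By the isoperimetric inequality, the perimeter is at least $d\theta_ds^{d-1}$. Thus
$$I_\Gamma\ge\int_0^r\frac{r^2-s^2}{2d}\,d\theta_ds^{d-1}\,ds=2\kappa r^{d+2}.$$
If $t_\Gamma(\infty)=0$, then $\{t_\Gamma>s\}$ is bounded and contains a ball of radius $r-s$. The perimeter is then at least $d\theta_d(r-s)^{d-1}$. This gives an integral at least as large, since $r^2-s^2$ is decreasing.

(3) Each $x\in S\cap\Gamma$ lies in a ball $B(q,r)$ with $q\in Q$, and this ball meets $A$ only in $P$. If $t\le r/2$ throughout the ball, put $x'=q$. Otherwise there is a point $x'$ with $t(x')=r/2$ and $|x'-x|\le2r$. It can be found in the ball or on the segment from $x$ to a nearest point of $A$.

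In both cases $B(x',r/4)$ lies in $S\cap\Gamma$ up to a null set, and $\psi\ge7a/16$ on it. Take a maximal disjoint family of these balls. Each contributes at least $cr^{d+2}$ to $I_\Gamma$. The concentric balls of radius $20r$ cover all cells meeting $\Gamma^{10r}$. ∎

**Proposition 3.5 (Peierls estimate).** *For each site $z$, the probability that some choice of $P,Q$ has a bad contour containing $z$ is at most $\exp(-(1-4\varepsilon)\beta\kappa r^{d+2})$.*

*Proof.* Fix a contour $\Gamma\subset D^\ell$. Since $|\nabla\varphi_\Gamma|\le r$, Lemma 3.4 gives
$$-1\le\Delta\tilde\varphi_\Gamma\le C,\qquad\|\nabla\tilde\varphi_\Gamma\|_2^2\le I_\Gamma,\qquad\|\nabla\tilde\varphi_\Gamma\|_1\le CI_\Gamma/r .$$
So $(1-\varepsilon)\tilde\varphi_\Gamma$ is $\Lambda$-admissible, with $\Lambda$ depending only on $d$ and $\varepsilon$. Chernoff's bound and Proposition 3.3 yield
$$\mathsf P(\Gamma\text{ is bad})\le\exp\Big(-\frac\beta2(1-\varepsilon)^2I_\Gamma+\frac{CI_\Gamma}r\Big).$$
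Let $K$ be a fixed constant. By parts (2) and (3) of Lemma 3.4, once $r_0$ is large this is at most
$$\exp\big(-(1-4\varepsilon)\beta\kappa r^{d+2}\big)\,e^{-Km_\Gamma}.$$

A contour containing $z$ is determined by the cells meeting $\Gamma^{10r}$ together with the membership of their centres in $P$ and $Q$. These cells form a connected set. Hence at most $(4C)^m$ such contours have $m_\Gamma=m$. Choose $K$ so that $\sum_{m\ge1}(4C)^me^{-Km}\le1$. ∎

For a non-empty set $T$ of sites, put
$$Q(T)=\{q\in\mathbb Z^d:\operatorname{dist}(q,T)\ge r+\sqrt d\}.$$
The cells of $T$ are disjoint from $Q(T)^r$. Moreover,
$$s=\operatorname{dist}(x,T)\ge w\quad\Longrightarrow\quad B(x,s-3\sqrt d)\subset Q(T)^r.\tag{3.4}$$
To see this, take $y$ in the ball and move from $y$ towards $x$ by $\min(|x-y|,r-\sqrt d)$. A site nearest to the resulting point lies in $Q(T)$ and is at distance less than $r$ from $y$.

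### 3.3. The longest pair

**Theorem 3.6.** *For $r_0\le r\le\ell/10$,*
$$\mathsf P(W_N>w)\le CN\exp\big(-(1-4\varepsilon)\beta\kappa r^{d+2}\big).$$

*Proof.* Join a site and a particle when their distance is less than $w$. If $W_N>w$, then by Section 2.3 Hall's condition fails for the sites in $D$ or for the particles in $D$. In each case we choose a set $T$ of sites and take $P=\emptyset$ and $Q=Q(T)$. By (3.4), $\tilde\psi$ vanishes outside $T^w$.

Suppose first that a set $T\subset D$ of sites has $\Phi(T^w)<\#T$. Since $A$ contains the cells of $T$, we have $|A|\ge\#T$. Hence
$$\mathrm{Fl}(\tilde\psi)\le a\,\#T-a|A|-\int_S\psi\le-\int_S\psi .$$

Suppose next that a set $Y\subset D$ of particles has fewer than $\#Y$ sites in $Y^w$. Let $T$ consist of all other sites. Then $|\mathbb R^d\setminus A|<\#Y$ and $\tilde\psi=0$ on $Y$. Hence
$$\mathrm{Fl}(\tilde\psi-a)\le-a\,\#Y+a|\mathbb R^d\setminus A|-\int_S\psi\le-\int_S\psi .$$

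In both cases $S$ is non-empty and $S^{5r}\subset D^{8r}\subset D^\ell$. Every component of $S^{5r}$ contains a point of $Q$, where $t=r$, so it is a contour. Also $\psi-\psi(\infty)=\sum_\Gamma\varphi_\Gamma$ and $\int_S\psi=\sum_\Gamma I_\Gamma$. Therefore at least one contour is bad. Sum the bound of Proposition 3.5 over the sites of $D^\ell$. ∎

Taking $r=\ell/10$ shows in particular that $\mathsf P(W_N>\ell/4)\to0$.

### 3.4. The pair at a given site

List the lengths of a matching in decreasing order, followed by zeros. Let $\pi$ be a complete matching whose list is lexicographically smallest, chosen by a measurable rule. Minimal matchings of this kind were studied for Poisson processes in [11].

The longest pair of $\pi$ has length $W_N$, and every pair has an end in $D$. For a site or particle $u$, let $\operatorname{len}(u)$ be the length of its pair, or $0$ if it is unpaired. Note that $\pi$ depends on neither $r$ nor $\varepsilon$.

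**Theorem 3.7.** *For $r_0\le r\le\ell/20$ and every site $v\in D$,*
$$\mathsf P\big(\operatorname{len}(v)>w,\ W_N\le\ell/4\big)\le\exp\big(-(1-4\varepsilon)\beta\kappa r^{d+2}\big).$$

*Proof.* By Proposition 3.5, it is enough to show that on this event some bad contour contains $v$.

*Step 1: an obstruction.* Form a directed graph on the sites, the particles and one extra vertex $\partial$, with the following arcs:

- from a site $u$ to a particle $x$ other than its partner, if $|u-x|<\max(w,\operatorname{len}(u),\operatorname{len}(x))$;
- from each paired particle to its partner;
- from each unpaired particle, and from each site outside $D$, to $\partial$;
- from $\partial$ to each unpaired site, and to each particle outside $D$.

Suppose a simple directed cycle used the arc from $\pi(v)$ to $v$. Delete the pairs on the cycle and insert its site-to-particle arcs as new pairs. The result is a complete matching. Every paired vertex on the cycle loses its old pair, and $\operatorname{len}(v)>w$. So each inserted pair is shorter than the longest deleted one. This contradicts the minimality of $\pi$.

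Thus the set $\mathcal R$ of vertices reachable from $v$ does not contain $\pi(v)$. Let $T$ be the set of sites in $\mathcal R$, and let $Y$ be the set of particles not in $\mathcal R$. The form of the arcs gives the following.

- Every pair other than $(v,\pi(v))$ has both ends in $\mathcal R$ or neither.
- An unpaired vertex belongs to $\mathcal R$ if and only if $\partial$ does.
- If $\partial\in\mathcal R$ then $Y\subset D$. If $\partial\notin\mathcal R$ then $T\subset D$.

Moreover,
$$|u-x|\ge\max(w,\operatorname{len}(u),\operatorname{len}(x))\qquad(u\in T,\ x\in Y).\tag{3.5}$$

Take
$$Q=Q(T),\qquad P=\{p\in\mathbb Z^d\cap D^{\ell/2}:\operatorname{dist}(p,Y)\ge2r\}.$$
Then $T\subset A$. By (3.4) and (3.5), $\psi=0$ on $B(x,\varepsilon r)$ for each $x\in Y$.

All paired vertices lie in $D^{\ell/4}$. So $Q\subset D^{\ell/4}$ if $\partial\in\mathcal R$, and $A\subset D^{\ell/2}$ otherwise. In either case $S^{5r}\subset D^\ell$.

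Follow the segment from $v$ to $\pi(v)$. By (3.4) and (3.5), it lies in $Q^r$ after its first $3\sqrt d$ units. From there it stays in $S\cup P$ until it first reaches a point where $t=r$. Hence $v$ belongs to a contour $\Gamma$. We write $\Psi=\Psi_\Gamma$.

*Step 2: links.* Represent each pair by the segment directed from its site to its particle. Join each unpaired vertex in $D^\ell$ radially to the sphere of radius $2L$. Direct this segment outwards for a site and inwards for a particle.

Call all these segments *links*. Apart from the link of $v$, a link is *inner* if its sites and particles belong to $\mathcal R$, and *outer* otherwise. Inner links start in $A$. At the end $x$ of an outer link, $\psi$ vanishes on $B(x,\varepsilon r)$. We claim two further properties.

(a) *Every point $y$ of an inner link is within $3r+\sqrt d$ of $A$.* For a pair with site $u$, this is clear if $|y-u|\le3r$. Otherwise move $y$ by $3r$ towards $u$. By (3.5), the new point is at distance at least $3r$ from $Y$, so a site nearest to it lies in $P$. For a radial link we have $Y\subset D$, and we move $y$ outwards by $3r$. A nearest site then lies in $P$, or else lies outside $D^{\ell/2}$ and so belongs to $T$.

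(b) *Every point of an outer link is within $3r$ of $Q^r$.* For a pair, apply (3.4) and (3.5) to its particle. For a radial link we have $T\subset D$, so moving outwards by $3r$ reaches $Q^r$.

*Step 3: no link crosses $\Gamma$ inwards.* If $z\in\partial\Gamma$, then $B(z,5r)$ is disjoint from $S$. So $\psi$ is constant on that ball, equal to $\Psi(z)\in\{0,a\}$. We show that a link from $y$ to $x$ satisfies
$$\Psi(y)-\tilde\Psi(x)\ge\begin{cases}\psi(y)\,\mathbf 1_\Gamma(y)&\text{if it is outer,}\\0&\text{otherwise.}\end{cases}\tag{3.6}$$

For the link of $v$ this holds because $\Psi(v)=a$.

For an inner link it holds if $\Psi(y)=a$. Otherwise, since $y\in A$, we have $y\notin\Gamma$ and $\Psi(y)=0$. Continue the link from $x$ to any point of $B(x,\varepsilon r)$. If this path entered $\Gamma$, its first point $z\in\partial\Gamma$ would have $\Psi(z)=0$. Then $\operatorname{dist}(z,A)\ge5r$, contrary to (a). So $\Psi=0$ along the path, and $\tilde\Psi(x)=0$.

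For an outer link, $\tilde\Psi(x)=\Psi(x)\in\{0,a\}$. If $\Psi(x)=0$, then (3.6) is immediate. If $\Psi(x)=a$, then $x\notin\Gamma$. Follow the link backwards from $x$. If it entered $\Gamma$, its first point $z\in\partial\Gamma$ would satisfy $B(z,5r)\subset A$. This contradicts (b), because $A\cap Q^r\subset P$ is discrete. So $y\notin\Gamma$ and $\Psi(y)=a$. This proves (3.6).

*Step 4: counting.* Summing (3.6) over all links gives
$$\sum_{u\in\mathbb Z^d}\varphi_\Gamma(u)-\int\tilde\varphi_\Gamma\,d\Phi\ge\sum_{u\in(\mathbb Z^d\cap\Gamma)\setminus T}\psi(u).$$
Every cell meeting $S\cap\Gamma$ has its centre in $\Gamma\setminus T$. Both $\psi$ and $\varphi_\Gamma$ are $r$-Lipschitz. Hence the right-hand side is at least $I_\Gamma-Crm_\Gamma$. Similarly, the first sum differs from $\int\varphi_\Gamma=\int\tilde\varphi_\Gamma$ by at most $Crm_\Gamma$.

By Lemma 3.4(3), $\mathrm{Fl}(\tilde\varphi_\Gamma)\le-(1-C/r)I_\Gamma$. So $\Gamma$ is bad once $r_0$ is large. ∎

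### 3.5. Percolation

As in [2], let $r_c^k$ be the infimum of the radii $r$ for which the set covered by at least $k$ of the balls $B(x,r)$, $x\in\Phi_\infty$, has an unbounded component with positive probability.

**Theorem 3.8.** *For every infinite Coulomb gas and every $k\ge1$, we have $0<r_c^1\le r_c^k<\infty$.*

*Proof.* By Lemma 3.1, the expected number of chains of $n$ distinct particles that start in a unit ball and have steps at most $2r$ is at most $C(Cr^d)^{n-1}$. Hence $r_c^1>0$.

Fix a non-zero smooth $f\ge0$, supported inside the cell of the origin, with $|\Delta f|\le1/2$. Then $\|\nabla f\|_2^2\le\frac12\int f$. Given $n$ cubes of a grid of mesh $s$, with centres $z_i$, put
$$\varphi=s^2\sum_if\big((\cdot-z_i)/s\big).$$
If each of these cubes holds fewer than $k$ particles, then
$$\mathrm{Fl}(\varphi)\le n\Big(ks^2\|f\|_\infty-s^{d+2}\int f\Big).$$
The upper bound of Proposition 3.3 passes to $\Phi_\infty$ by Fatou's lemma. For large $s$, the event therefore has probability at most $\exp(-cns^{d+2})$.

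By the Peierls argument in a two-dimensional layer of the grid, the cubes holding at least $k$ particles percolate when $s$ is large. Each of them is $k$-covered when $r>s\sqrt d$. ∎

## 4. Holes that attain the bounds

It remains to show that holes occur as often as Section 1.2 predicts. Distant balls are not independent, so we need a way of emptying one ball without disturbing the others.

**Proposition 4.1.** *Let $\varepsilon>0$, let $r_0$ be large depending on $d,\beta,\varepsilon$, and let $r_0\le r\le\ell/20$ and $z\in D$. There is an event $\mathcal G$ with $\mathsf P(\mathcal G)\ge1-Cr^{-1/2}$ such that*
$$\mathsf P(\mathcal E\cap\mathcal G)\le e^{(1+\varepsilon)\beta\kappa r^{d+2}}\,\mathsf P\big(\mathcal E\cap\{\Phi(B(z,r))=0\}\big)$$
*for every event $\mathcal E$ determined by the particles outside $B(z,2r)$.*

*Proof.* Write $B_s=B(z,s)$, and let
$$\mathcal G=\Big\{\int_{B_{3r}}|\nabla h|\le r^{d+1/2}\Big\}.$$
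Lemma 3.2 gives the bound on $\mathsf P(\mathcal G)$. On $\mathcal G$, identity (2.2) shows that for smooth $f$ supported in $B(0,3)$,
$$\Big|r^{-d}\int f\Big(\frac{x-z}r\Big)\,\Phi(dx)-\int f\Big|\le\|\nabla f\|_\infty\,r^{-1/2}.\tag{4.1}$$
In particular $\Phi(B_{2r})\le Cr^d$, and $n:=\Phi(B_r)=(\theta_d+o(1))r^d$, uniformly on $\mathcal G$.

Fix a small $\delta>0$ and put $s=\delta r$. Let $\nu$ be the uniform probability density on $B_{r+s}\setminus B_r$. Move the $n$ particles of $B_r$ to independent positions with density $\nu$, and let $\Theta$ be the expected increase of $H$. We claim that on $\mathcal G$, for small $\delta$ and then large $r$,
$$\Theta\le(1+\varepsilon/2)\kappa r^{d+2}.\tag{4.2}$$

Write $\mathcal I(\tau)=\iint g(x-y)\,\tau(dx)\tau(dy)$. Let $\Phi'$ be the restriction of $\Phi$ to the complement of $B_r$, and put
$$U'=V+g*\Phi',\qquad\sigma=(\Phi-\Phi')*\eta_s,\qquad\tau=n\nu-\sigma .$$
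We have $U'\ge U'*\eta_s-Cs^2$ and $g\ge g*\eta_s*\eta_s$. Using these to bound the old energy from below, we get
$$\Theta\le\frac12\mathcal I(\tau)+\int(U'+g*\sigma)\,d\tau+Cns^2+\frac n2\big(\mathcal I(\eta_s)-\mathcal I(\nu)\big).$$
The last two terms are together at most $C\delta^2r^{d+2}+C_\delta r^d$.

For the second term, note that $\tau$ has total mass zero and that on its support
$$U'+g*\sigma=h*\eta_s+(g-g*\eta_s)*\Phi'+\text{const}.$$
The function $\tau*\eta_s$ has mean zero, is supported in $B_{2r}$, and is bounded by $C_\delta$. By Poincaré's inequality, $h*\eta_s$ contributes at most $C_\delta r^{d+3/2}$. The kernel $g-g*\eta_s$ is non-negative, is supported in a ball of radius $s$, and has integral $Cs^2$. It therefore contributes at most
$$Cs^2\,\|n\nu\|_\infty\,\Phi(B_{2r})\le C\delta r^{d+2}.$$

For the first term, (4.1) shows that $\tau(z+r\,\cdot)$ converges uniformly to
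$$\tau_\delta=\theta_d\nu_\delta-\mathbf 1_{B(0,1)}*\eta_\delta ,$$
where $\nu_\delta$ is the uniform density on $\{1\le|x|<1+\delta\}$. Hence $\mathcal I(\tau)=(\mathcal I(\tau_\delta)+o(1))r^{d+2}$. By Gauss's law, the field of $\tau_\delta$ is bounded uniformly in $\delta$ and is supported in $B(0,2)$. As $\delta\to0$, its size tends almost everywhere to $(|x|/d)\mathbf 1_{B(0,1)}$. So $\mathcal I(\tau_\delta)\to2\kappa$, and (4.2) follows.

By Jensen's inequality, the Gibbs weight of the old configuration is at most $e^{\beta\Theta}$ times the mean weight of the new one. Fix the set $J$ of labels of the moved particles and integrate over their old positions. This costs a factor
$$\big(|B_r|/|B_{r+s}\setminus B_r|\big)^{\#J}\le\delta^{-\#J}.$$
The new configuration lies in $\mathcal E$, leaves $B_r$ empty, and has at most $Cr^d$ particles in $B_{2r}$. The set $J$ is a subset of their labels. Summing over $J$ therefore costs at most $(1+1/\delta)^{Cr^d}$, which is $e^{o(r^{d+2})}$. ∎

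*Proof of Corollary 1.2.* Theorem 3.6 with $r=(1+4\varepsilon)r_N$ and small $\varepsilon$ gives the upper bound on $W_N$. An empty ball centred in $D$ has radius at most $W_N+2\sqrt d$.

For the lower bounds, let $r=(1-\varepsilon)r_N$. Choose $M\ge cN/r^d$ sites $z_1,\dots,z_M\in D$ at mutual distances at least $4r$. Let $p$ be the probability that none of the balls $B(z_j,r)$ is empty. Let $\mathcal E_j$ be the event that all of them, except possibly the $j$-th, are occupied.

The events $\mathcal E_j\cap\{\Phi(B(z_j,r))=0\}$ are disjoint. Summing the inequality of Proposition 4.1 over $j$ gives
$$M(p-Cr^{-1/2})\le N^{(1+\varepsilon)(1-\varepsilon)^{d+2}}.$$
Hence $p\to0$. If one of these balls is empty, then $W_N\ge r$. ∎

*Proof of Corollary 1.3.* Nothing above depends on the position of the lattice. We may therefore apply Theorem 3.7 to $z_N+\mathbb Z^d$ and recentre at $z_N$. Since $\mathsf P(W_N>\ell/4)\to0$, each displacement is tight. Pass to a joint subsequential limit of the gas and all the displacements.

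The limiting map is injective because $\Phi_\infty$ is simple. To see that it is onto, fix $K$ and sum the bound of Theorem 3.7 over sites. The probability that a particle in $B(0,K)$ is paired with a site outside $B(0,K')$ tends to zero as $N\to\infty$ and then $K'\to\infty$.

The bound of Theorem 3.7 passes to the limit for every $\varepsilon$, which gives the upper bound on the tail. If $\Phi_\infty$ is stationary, shift the gas and the matching by a uniformly chosen site of a growing cube and take a further limit. The same estimates apply, and the resulting displacement field is stationary.

Finally, take $\mathcal E$ to be the sure event in Proposition 4.1. Emptiness of an open ball is a closed condition, so
$$\mathsf P\big(\Phi_\infty(B(v,r))=0\big)\ge\exp\big(-(\beta\kappa+o(1))r^{d+2}\big).$$
This bounds $\mathsf P(|\pi(v)-v|\ge r)$ from below for every bijection $\pi$. ∎

## 5. Concluding remarks

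The heuristic of Section 1.2 is correct to leading order: no obstruction to matching is cheaper than a hole. Some layer at the edge has to be excluded from Corollary 1.2. Indeed, the outermost Ginibre particle lies at distance of order $\sqrt{\log N}$ from $\Sigma$ (see the discussion in [25]), which is much larger than $r_N$.

Two questions remain open. The first is whether $W_N$ is exactly equal, with high probability, to the largest distance from a site of $D$ to the gas. Our estimates lose lower-order terms and do not decide this. The second is whether the bijection in Corollary 1.3 can be chosen as an equivariant function of a stationary gas. Our construction may use additional randomness.
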